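# The integral transform for Tricomi-type equations with rough, degenerate or singular speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagdjian's integral transform maps solutions of $w_{rr}=Aw$ to solutions of $u_{tt}-t^\ell Au=f$. His theorem requires $\ell>-2$, and it gives the second initial condition only for $\ell<4$. We prove the theorem, with both initial conditions, for every positive monotone speed, and more generally whenever the logarithm of the speed has finite positive or finite negative variation. This includes every real $\ell$. We also prove converses: the first derivatives of the kernel are finite measures if and only if the logarithm of the speed has locally bounded variation, and the kernel is monotone in time if and only if the speed is. Finally, we determine exactly which moduli of continuity of $w$ control $u_t$, which explains the number $4$.

## 1. Known results

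Let $A=\sum_{|\alpha|\le d}c_\alpha(x)\partial_x^\alpha$ have continuous coefficients on an open set $\Omega\subset\mathbb R^n$. For a speed $a(t)\ge0$ put $q=a^2$ and $\Phi(t,b)=\int_b^t a$. One seeks a kernel $K$, independent of $A$, such that

$$u(x,t)=\int_0^t\!\int_0^{\Phi(t,b)}K(t,r,b)\,w(x,r;b)\,dr\,db \tag{1}$$

maps every solution of

$$w_{rr}=Aw,\qquad w(x,0;b)=f(x,b) \tag{2}$$

to a solution of

$$u_{tt}-q(t)Au=f(x,t)+q(t)\int_0^tK(t,0,b)\,w_r(x,0;b)\,db . \tag{3}$$

For $q=t^\ell$ with $\ell\ne-2$, let $\phi(t)=\frac{2}{\ell+2}t^{(\ell+2)/2}$, $\gamma=\frac{\ell}{2(\ell+2)}$ and

$$E(t,r,b)=\Big|\frac4{\ell+2}\Big|^{2\gamma}Z^{-\gamma}\,{}_2F_1(\gamma,\gamma;1;z),\quad Z=(\phi(t)+\phi(b))^2-r^2,\quad z=1-\frac{4\phi(t)\phi(b)}Z. \tag{4}$$

Yagdjian [1, Theorem 1.3] proves the following for $\ell>-2$ and $K=E$. The function (1) is continuous, vanishes at $t=0$, and satisfies (3) in the sense of distributions. If also $\ell<4$, then $u_t$ is continuous and vanishes at $t=0$.

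Other versions of the transform treat further explicit families, with damping and mass terms: the de Sitter speed [2], scale-invariant coefficients [3, 4], and Euler–Poisson–Darboux–Tricomi equations [5].

For smooth positive $a$, a kernel is given by Riemann's method. Positivity results for regular monotone coefficients come from hyperbolic maximum principles, going back to Weinberger [6]. The degenerate version in [7] assumes coefficients with locally absolutely continuous derivatives. For smooth increasing speeds, positivity also follows by a change of time from the Poisson-process formula of Kac and Kaplan [8, 9].

For rough nondegenerate speeds, the $L^2$ theory starts with [10]. There bounded variation is sufficient for the absence of derivative loss but far from necessary; see Ghisi and Gobbino [11]. For coefficients depending on $x$, $L^1$ estimates under smallness of the variation are proved in [12, 13].

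## 2. New results

Let $a:(0,T]\to(0,\infty)$ be right-continuous, with $\log a$ of bounded variation on each $[\delta,T]$, $\delta>0$. Let $V^\pm(b,t)$ be the positive and negative variations of $\log a$ on $[b,t]$. Put $V^\pm(0,t)=\lim_{b\downarrow0}V^\pm(b,t)$ and $V^\pm(0,0)=0$.

Call $a$ **admissible** if at least one of $V^+(0,T)$ and $V^-(0,T)$ is finite. Then

$$D=\inf_{0\le c\le T}\big(V^+(0,c)+V^-(c,T)\big)<\infty .$$

Every positive monotone speed is admissible with $D=0$, and so is every positive speed that first decreases and then increases. The speed may have a dense set of jumps, and it may vanish or blow up at any rate as $t\to0$.

Let $\Sigma=\{(r,b):0<b\le T,\ 0\le r\le\Phi(T,b)\}$. We assume:

**(W)** The function $w$ solves (2) on $\Omega\times\Sigma$. The functions $w_r$, $w_{rr}$ and $\partial_x^\alpha w$ $(|\alpha|\le d)$ are continuous, and are bounded on $\Omega'\times\Sigma$ for each compact $\Omega'\subset\Omega$.

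The hypotheses of [1, Theorem 1.3] imply (W).

**Theorem A.** *For every admissible $a$ there is a Borel kernel $K$, vanishing for $r\ge\Phi(t,b)$, with the following properties.*

*(i) For $0<b<t\le T$, the derivatives $\partial_rK$ and $\partial_tK$ are finite measures in $r$, and*
$$\int_0^\infty K\,dr=t-b,\qquad \int_0^\infty|K|\,dr\le e^D(t-b).$$
*In particular, $K\ge0$ if $D=0$.*

*(ii) Under (W), define $u$ by (1). Then $u_t$ and $\partial_x^\alpha u$ $(|\alpha|\le d)$ are continuous on $\Omega\times[0,T]$ and vanish at $t=0$. For every $x$, the function $u_t(x,\cdot)$ is locally absolutely continuous on $(0,T]$, and (3) holds for almost every $t$.*

*(iii) With suprema taken over $\Sigma$ at fixed $x$,*
$$|u|\le\tfrac12e^Dt^2\sup|w|,\qquad |u_t|\le t\,e^{V^+(0,t)}\sup|w|,$$
$$\Big|u_t-\int_0^tf(x,b)\,db\Big|\le\tfrac12t^2a(t)\,e^{V^-(0,t)}\sup|w_r|,$$
*whenever the variation involved is finite.*

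**Corollary 1.** *Theorem A applies to $q=t^\ell$ for every real $\ell$. On $0\le r<\Phi(t,b)$ we have $K=E$, where for $\ell=-2$ we put*
$$E=\sqrt{tb}\;I_0\Big(\tfrac12\sqrt{\log^2(t/b)-r^2}\Big).$$
*The function $u_{tt}$ is continuous for $t>0$, and (3) holds at every point. If $\ell>-2$ and $f$ is continuous up to $t=0$, then so is $u_{tt}$.*

**Corollary 2.** *Let $a$ be admissible, let $\beta\in L^1(0,T)$ be real, and let $\mu\in L^1(0,T)$ be complex. Then there is a kernel for which Theorem A(ii) holds with $u_{tt}+\beta u_t+\mu u$ in place of $u_{tt}$.*

To state the converses, let $q\ge0$ be merely locally integrable on an open interval $I$. For $k\in\mathbb C$, let $C(t,b)$ and $S(t,b)$ solve

$$y''=k^2q(t)\,y \tag{5}$$

with data $(1,0)$ and $(0,1)$ at $t=b$. The choice $A=\partial_x^2$, $w=h(b)e^{kx}\cosh kr$ shows that a kernel can only be given by

$$S(t,b)=\int_0^\infty K(t,r,b)\cosh kr\,dr . \tag{6}$$

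Let $\mathcal B$ be the algebra of functions $F(k)=\int e^{kr}\nu(dr)$, where $\nu$ is a finite complex measure with compact support. We identify $F$ with $\nu$. By (6), the functions $kS$, $S_t$ and $C=-S_b$ correspond to the derivatives $-\partial_r$, $\partial_t$ and $-\partial_b$ of $\frac12K(t,|r|,b)$.

**Theorem B.** *Let $0\le q\in L^1_{\rm loc}(I)$. The following are equivalent.*

*(a) $q>0$ a.e., and $\log q$ agrees a.e. with a function of locally bounded variation.*

*(b) For all $b<t$ in $I$, both $kS(t,b)$ and $S_t(t,b)$ belong to $\mathcal B$.*

*(c) For all $b<t$ in $I$ there is a constant $N$ such that, whenever $\hat g\in C_c^\infty(\mathbb R)$, the solution of $u_{tt}=qu_{xx}$ with data $(0,g)$ at time $b$ satisfies*
$$\|u_t(\cdot,t)\|_\infty+\|u_x(\cdot,t)\|_\infty\le N\|g\|_\infty .$$

*Moreover, $C(t,b)$ is a positive measure for all $b<t$ if and only if $q$ agrees a.e. with a nondecreasing function. Likewise, $S_t(t,b)$ is a positive measure for all $b<t$ if and only if $q$ agrees a.e. with a nonincreasing function.*

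No uniformity in $(t,b)$ is assumed in (b) or (c). Thus the local hypothesis on $a$ is necessary for Theorem A(i). Section 7 shows that the hypothesis at $t=0$ cannot be dropped either.

The last result identifies the role of $\ell=4$. Let $\omega$ be positive, nondecreasing and concave on $(0,\infty)$. At fixed $x$, put
$$\|w\|_\omega=\sup|w|+\sup_{b,\ r\ne r'}\frac{|w(x,r;b)-w(x,r';b)|}{\omega(|r-r'|)} .$$

**Theorem C.** *Let $q=t^\ell$ with $\ell>0$, and let $T=1$. An estimate $|u_t(x,1)|\le N\|w\|_\omega$, with one constant $N$ for all $A$ and all $w$ satisfying (W), holds if and only if*
$$\int_0^1\omega(\xi)\,\xi^{-3\gamma}\,d\xi<\infty .$$
*In particular, $\sup|w|$ controls $u_t$ exactly when $\ell<4$. The Hölder norm of order $\theta\in(0,1]$ controls $u_t$ exactly when $\theta>\frac{\ell-4}{2\ell+4}$.*

To my knowledge, Theorems A, B and C are new. All speeds here are real; complex $\ell$ is not treated.

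## 3. Construction of the kernel

For $F\in\mathcal B$ with measure $\nu$, write $\|F\|$ for the total variation of $\nu$, and $\langle F,g\rangle=\int g\,d\nu$. Then $\|FG\|\le\|F\|\|G\|$. Let $\mathcal B_L$ consist of the elements supported in $[-L,L]$. We use three standard facts.

**(F1)** Suppose $F_n\in\mathcal B_{L_n}$, $L_n\to L$, $\|F_n\|\le N$, and $F_n\to F$ pointwise. Then $F\in\mathcal B_L$, $\|F\|\le N$, and $\langle F_n,g\rangle\to\langle F,g\rangle$ for continuous $g$. This is weak compactness. Consequently a bounded, pointwise continuous family in $\mathcal B_L$ can be integrated against a finite measure on a compact interval, and pairing commutes with the integral.

**(F2)** (Paley–Wiener.) If $F$ is entire of exponential type at most $L$, and $F(i\lambda)$ is the Fourier transform of a finite measure, then $F\in\mathcal B_L$.

**(F3)** If $F\in\mathcal B$ and $|F(k)|\le e^{o(|k|)}$ for real $k\to\pm\infty$, then $F$ is constant. Indeed, the Phragmén–Lindelöf principle in the four quadrants gives type zero, and (F2) applies.

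The matrix that transports $(y,y'/k)$ from time $b$ to time $t$ is

$$M(t,b)=\begin{pmatrix}C&kS\\ C_t/k&S_t\end{pmatrix}.$$

It is entire in $k$, has determinant $1$, and satisfies $M(t,b)=M(t,s)M(s,b)$. The equation $\partial_bM=-kM\begin{pmatrix}0&1\\q(b)&0\end{pmatrix}$ gives

$$S(t,b)=\int_b^tC(t,s)\,ds,\qquad S_t(t,b)=1+\int_b^tC_t(t,s)\,ds. \tag{7}$$

The next lemma is a signed, bounded-variation form of the Kac–Kaplan argument [8, 9]. The reduction to layered media is as in [13].

**Lemma 1.** *If $\log a$ has bounded variation on $[b,t]$, then the entries of $M(t,b)$ lie in $\mathcal B_{\Phi(t,b)}$. With $V^\pm=V^\pm(b,t)$,*
$$\|C\|\le e^{V^-},\qquad \|C_t/k\|\le a(t)e^{V^-},\qquad \|kS\|\le e^{V^+}/a(t),\qquad \|S_t\|\le e^{V^+}.$$

*Proof.* First let $a$ be a step function. For a solution of (5) put $p_\pm=\frac12\big(y\pm y'/(ka)\big)$. Across an interval of length $h$ on which $a$ is constant, $p_\pm$ is multiplied by $e^{\pm kah}$. This translates the corresponding measure. At a jump from $a_-$ to $a_+$, with $\theta=a_-/a_+$,

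$$p_\pm\longmapsto\tfrac{1+\theta}2\,p_\pm+\tfrac{1-\theta}2\,p_\mp . \tag{8}$$

So $\|p_+\|+\|p_-\|$ grows at a jump by a factor at most $\max(1,\theta)$. The product of these factors is $e^{V^-}$.

The initial value of this sum is $1$ for $y=C$ and $1/a(b)$ for $y=kS$. The four bounds now follow from $y=p_++p_-$, $y'/k=a(p_+-p_-)$, and $e^{V^-}/a(b)=e^{V^+}/a(t)$.

For general $a$, sample it on partitions of $[b,t]$ with mesh tending to zero, keeping the values $a(b)$ and $a(t)$. Sampling does not increase $V^\pm$. The step functions converge to $a$ boundedly and almost everywhere, so the matrices converge for each $k$. Apply (F1). ∎

For the rest of this section, $a$ is admissible. By (7) and Lemma 1, $\|S(t,c)\|\le(t-c)e^{V^-(c,t)}$. Integrating $S_t$ gives $\|S(c,b)\|\le(c-b)e^{V^+(b,c)}$. For $b\le c\le t$ we have
$$S(t,b)=C(t,c)S(c,b)+S(t,c)S_t(c,b),$$
and hence $\|S(t,b)\|\le(t-b)e^{V^+(b,c)+V^-(c,t)}$. Projecting an arbitrary $c\in[0,T]$ onto $[b,t]$ yields

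$$\|S(t,b)\|\le e^D(t-b). \tag{9}$$

Since $S$ is even in $k$ and $kS\in\mathcal B$, the measure $S$ has an even density of bounded variation. Write it as $\frac12K(t,|r|,b)$, with $K$ right-continuous in $r\ge0$. Then (6) holds. The supremum of a compactly supported function is at most half its variation, so

$$|K(t,r,b)|\le\|kS(t,b)\|\le e^{V^+(b,t)}/a(t). \tag{10}$$

By (F1), $S$ and the entries of $M$ are weakly continuous in $(t,b)$ for $0<b\le t\le T$. One-sided mollification in $r$ therefore exhibits $K$ as a pointwise limit of continuous functions, so $K$ is Borel. At $k=0$ we have $S=t-b$. This proves Theorem A(i).

**Lemma 2.** *For continuous $g$ we have $\partial_t\langle S(t,b),g\rangle=\langle S_t(t,b),g\rangle$. With the supremum and Lipschitz constant taken on $[-\Phi(t,b),\Phi(t,b)]$,*

$$|\langle S_t,g\rangle|\le e^{V^+(b,t)}\sup|g|,\qquad |\langle S_t,g\rangle-g(0)|\le(t-b)\,a(t)\,e^{V^-(b,t)}\operatorname{Lip}g. \tag{11}$$

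*If $g(r)=v(|r|)$ with $v\in C^2[0,\Phi(t,b)]$, then*

$$\langle S_t(t,b),g\rangle=v(0)+\int_b^tq(s)\Big[\int_0^{\Phi(s,b)} K(s,r,b)v''(r)\,dr+K(s,0,b)v'(0)\Big]ds. \tag{12}$$

*Proof.* The first assertion follows from $S(t,b)=\int_b^tS_t(s,b)\,ds$ and (F1). For $g=e^{kr}$, equations (7) and (5) give
$$\langle S_t(t,b),g\rangle-g(0)=\int_b^t\langle C_t(t,s)/k,\,g'\rangle\,ds=\int_b^tq(s)\langle S(s,b),g''\rangle\,ds .$$
Exponentials span a dense subspace of $C^2$ on each compact interval, so these identities hold for all $g\in C^2(\mathbb R)$. Lemma 1 and mollification give (11).

For (12), extend $v$ to a $C^2$ function on $[0,\infty)$, and let $\rho_\varepsilon\ge0$ be an even mollifier. Then
$$(g*\rho_\varepsilon)''=v''(|\cdot|)*\rho_\varepsilon+2v'(0)\rho_\varepsilon .$$
By (10), $2\langle S(s,b),\rho_\varepsilon\rangle\to K(s,0,b)$ boundedly for $s\in[b,t]$. Let $\varepsilon\to0$. ∎

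When $a$ vanishes rapidly at $0$, the bound (10) is not integrable in $b$. The next lemma controls the last term of (3) in all cases.

**Lemma 3.** *For every $\delta>0$,*
$$\int_\delta^T\!\int_0^tq(t)\,|K(t,0,b)|\,db\,dt<\infty .$$

*Proof.* If $V^+(0,T)<\infty$, use (10). Suppose instead that $V^-(0,T)<\infty$. Then $a(t)=a(T)e^{V^-(t,T)}e^{-V^+(t,T)}$ is a product of bounded monotone functions, so it has finite variation on $(0,T]$.

By (5), the differential in $s$ of
$$a(s)S(s,b)\cosh k\Phi(t,s)+S_t(s,b)\,k^{-1}\sinh k\Phi(t,s)$$
is $S(s,b)\cosh k\Phi(t,s)\,da(s)$. Hence
$$a(t)S(t,b)=\frac{\sinh k\Phi(t,b)}k+\int_{(b,t]}\cosh\big(k\Phi(t,s)\big)S(s,b)\,da(s).$$

Pair this with any continuous $\rho\ge0$ of integral $1$. We obtain
$$a(t)|\langle S(t,b),\rho\rangle|\le\frac12+\frac12\int_{(b,t]}\!\int\big[\rho(r+\Phi(t,s))+\rho(r-\Phi(t,s))\big]\,|S(s,b)|(dr)\,|da|(s).$$
The integral of the bracket against $a(t)\,dt$ over $t\in(s,T)$ is at most $\int\rho=1$. Multiplying by $a(t)$, integrating, and using (9) gives

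$$2\int_b^Tq(t)\,|\langle S(t,b),\rho\rangle|\,dt\le\Phi(T,0)+e^DT\operatorname{Var}a . \tag{13}$$

Take $\rho=\rho_\varepsilon$. By Fatou's lemma, $\int_b^Tq(t)|K(t,0,b)|\,dt$ is bounded uniformly in $b$. Now integrate in $b$. ∎

## 4. Proof of Theorem A and its corollaries

**Proof of (ii) and (iii).** Put $U(x,t,b)=\langle S(t,b),w(x,|\cdot|;b)\rangle$, so that $u=\int_0^tU\,db$. By (9) and (W), we may differentiate in $x$ under the integral. The functions $\partial_x^\alpha u$ are continuous and are $O(t^2)$, locally uniformly in $x$.

By weak continuity and Lemma 2, $U_t$ is continuous for $0<b\le t\le T$. It is also bounded there, locally uniformly in $x$. If $V^+(0,T)<\infty$, this is the first estimate in (11). If $V^-(0,T)<\infty$, then $a$ is bounded and we use the second.

Since $U(x,b,b)=0$, Fubini's theorem gives $u=\int_0^t\int_0^sU_t(x,s,b)\,db\,ds$. By dominated convergence,
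$$u_t(x,t)=\int_0^tU_t(x,t,b)\,db$$
is continuous on $\Omega\times[0,T]$ and vanishes at $t=0$. Integrating (9) and (11) in $b$ gives (iii).

Now apply (12) with $v=w(x,\cdot\,;b)$, and use (2). For $0<t_1<t_2\le T$, Lemma 3 and (9) justify Fubini's theorem, which gives
$$u_t(x,t_2)-u_t(x,t_1)=\int_{t_1}^{t_2}\Big[f(x,s)+q(s)Au(x,s)+q(s)\int_0^sK(s,0,b)w_r(x,0;b)\,db\Big]ds .$$
This proves (ii). ∎

**Proof of Corollary 1.** The function $E$ is smooth on $0<b\le t$, $|r|\le\Phi(t,b)$, and is even in $r$. It satisfies $E_{tt}=t^\ell E_{rr}$. For $\ell\ne-2$ this is [1, Theorem 2.1]. For $\ell=-2$, substitute $E=\sqrt t\,\eta$ and $s=\log(t/b)$. The equation becomes $\eta_{ss}-\eta_{rr}=\eta/4$, which $I_0(\frac12\sqrt{s^2-r^2})$ solves.

In both cases, direct substitution gives
$$e(t):=E(t,\Phi(t,b),b)=(a(t)a(b))^{-1/2}.$$
Let $y=\int_0^{\Phi(t,b)}E\cosh kr\,dr$. Differentiating twice and integrating by parts twice, we find
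$$y''-k^2qy=(a'e+2ae')\cosh k\Phi(t,b)=0 .$$
Also $y(b)=0$ and $y'(b)=1$. So $y=S$, and therefore $K=E$.

We have $K(t,0,ts)=t^{-\ell/2}K(1,0,s)$ for $0<s<1$. Hence $K(1,0,\cdot)\in L^1(0,1)$ by Lemma 3, and the last term of (3) equals
$$t^{1+\ell/2}\int_0^1K(1,0,s)\,w_r(x,0;ts)\,ds .$$
This is continuous for $t>0$. If $\ell>-2$, it tends to $0$ as $t\to0$, as does $t^\ell Au=O(t^{\ell+2})$. ∎

**Proof of Corollary 2.** First let $\beta=0$. Let $\tilde S(t,b)$ solve $y''+\mu y=k^2qy$ with data $(0,1)$ at $b$. Then
$$\tilde S(t,b)=S(t,b)-\int_b^tS(t,s)\,\mu(s)\,\tilde S(s,b)\,ds .$$
Iteration and (9) give $\tilde S\in\mathcal B_{\Phi(t,b)}$ and $\|\tilde S\|\le N:=e^DT\exp(e^DT\|\mu\|_1)$.

Multiplying this identity by $k$, or differentiating it in $t$, expresses $k\tilde S$ and $\tilde S_t$ in the same way through $kS$ and $S_t$. Multiplication by $\tilde S(s,b)$ is a superposition of translations of total weight at most $N$. Consequently the following bounds pass to $\tilde S$, with the extra factor $1+N\|\mu\|_1$:

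- the bound (10);
- the uniform bound $|\langle S_t,g\rangle|\le\text{const}\cdot(\sup|g|+\operatorname{Lip}g)$ implied by (11);
- the bound (13), when $V^-(0,T)<\infty$.

Identity (12) acquires the term $-\int_b^t\mu(s)\langle\tilde S(s,b),g\rangle\,ds$. The proof of (ii) now applies unchanged.

For general $\beta$, put $\Lambda(t)=\int_0^t\beta$ and $\tau(t)=\int_0^te^{-\Lambda}$. Then $u_{tt}+\beta u_t=e^{-2\Lambda}u_{\tau\tau}$. In the time $\tau$ the speed is $ae^\Lambda$, which is admissible and has the same $\Phi$. The mass is $\mu e^{2\Lambda}$, and $w$ is replaced by $e^{2\Lambda(b)}w$. If $K^*$ is the kernel for this problem, the required kernel is $e^{\Lambda(b)}K^*(\tau(t),r,\tau(b))$. ∎

## 5. Proof of Theorem B

We begin with two growth estimates, valid for every $0\le q\in L^1_{\rm loc}$.

*Upper bound.* The entries of $M(t,b)$ have exponential type at most $\Phi(t,b)$. To see this, use an approximate energy as in [10]. For smooth $h>0$, the quantity $\mathcal E=h|y|^2+|y'/k|^2/h$ satisfies
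$$\mathcal E'\le\big(|h'|/h+|k|(h+q/h)\big)\mathcal E .$$
So the type is at most $\frac12\int_b^t(h+q/h)$. Let $h$ run through mollifications of $a+\varepsilon$, and then let $\varepsilon\to0$. By (F2), any entry that lies in $\mathcal B$ lies in $\mathcal B_{\Phi(t,b)}$.

*Lower bound.* For $k>0$ we have $S\ge t-b$, $S_t\ge1$, and
$$\partial_t\log(SS_t)=S_t/S+k^2qS/S_t\ge2ka .$$
Hence

$$kS(t,b)\,S_t(t,b)\ge\exp\big(2k\,\Phi(t,b+1/k)\big)\qquad(t\ge b+1/k). \tag{14}$$

Lemma 1 gives (a)⇒(b). The maps $g\mapsto u_x$ and $g\mapsto u_t$ in (c) are the Fourier multipliers $kS$ and $S_t$ at $k=i\lambda$, so (b)⇒(c). Conversely, under (c), their values at $x=0$ extend to bounded functionals on $C_0(\mathbb R)$. The Riesz theorem and (F2) then give (b).

### Proof that (b) implies (a)

This implication is an analogue of Baxter's theorem [14, Chapter 5]. Step 3 uses the Schur algorithm. Step 4 follows the idea of Bennewitz's proof of local Borg–Marchenko uniqueness [15]; see [16] for strings.

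Let $\mathcal V$ be the algebra of Laplace transforms $\int_{[0,\infty)}e^{-kr}\nu(dr)$ that converge absolutely for large $\operatorname{Re}k$. An element with $\nu(\{0\})\ne0$ is invertible in $\mathcal V$. This follows from a Neumann series, since $\int_{(0,\infty)}e^{-k_0r}|\nu|(dr)\to0$ as $k_0\to\infty$.

**Step 1: all entries of $M$ are measures.** If $F\in\mathcal B_L$, then $e^{-kL}F(k)$ tends to the mass of $F$ at $L$ as $k\to+\infty$. If $b$ is a Lebesgue point of $a$, then $k\Phi(b+1/k,b)\to a(b)$. For such $b$, (14) therefore shows that both $kS(t,b)$ and $S_t(t,b)$ have positive atoms at $\Phi(t,b)$.

Given $s<t$, choose a Lebesgue point $b<s$. The second column of $M(t,b)=M(t,s)M(s,b)$ gives
$$C(t,s)=\frac{kS(t,b)-kS(t,s)S_t(s,b)}{kS(s,b)},\qquad \frac{C_t(t,s)}k=\frac{S_t(t,b)-S_t(t,s)S_t(s,b)}{kS(s,b)} .$$
The function $e^{-k\Phi(s,b)}kS(s,b)$ is invertible in $\mathcal V$. So each quotient $H$ is an exponential times an element of $\mathcal V$. For large $k_0$, the function $H(k_0+i\lambda)$ is then the Fourier transform of a finite measure. Since $H$ is entire of exponential type, (F2) gives $H(k_0+\cdot)\in\mathcal B$, and hence $H\in\mathcal B$.

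Thus all entries of $M(t,s)$ lie in $\mathcal B_{\Phi(t,s)}$, for all $s<t$. Reversing time only exchanges the diagonal entries of $M$, so this property is invariant under time reversal. It therefore suffices to prove (a) on a right neighbourhood of an arbitrary point of $I$. We call that point $0$.

**Step 2: the reflection measure.** Fix a Lebesgue point $\tau>0$ of $a$. By the first part of Step 1 with time reversed, $C(\tau,0)$ and $kS(\tau,0)$ have positive atoms at $\Phi(\tau,0)$. Hence
$$m=\frac{C(\tau,0)}{kS(\tau,0)}\in\mathcal V,\qquad \kappa:=m(+\infty)>0 .$$
For $k>0$, the function $\psi(t)=S(\tau,t)/S(\tau,0)$ solves (5), with $\psi(0)=1$ and $\psi'(0)=-km$. It satisfies $\psi\ge0\ge\psi'$ on $[0,\tau]$.

The function $R=(\kappa-m)/(\kappa+m)\in\mathcal V$ comes from a real measure $\nu$ with no atom at $0$. Choose $\varepsilon>0$ with $|\nu|([0,2\varepsilon])\le\frac12$, and put
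$$\tilde R(k)=\int_{[0,2\varepsilon]}e^{-kr}\nu(dr),\qquad \tilde m=\kappa\,\frac{1-\tilde R}{1+\tilde R}.$$
Since $m=\kappa(1-R)/(1+R)$, we have

$$\tilde m-m=O(e^{-2\varepsilon k})\qquad(k\to+\infty). \tag{15}$$

**Step 3: $\tilde m$ comes from a speed of bounded variation.** We construct a speed $\tilde a$ on $[0,\infty)$ with $\operatorname{Var}\log\tilde a\le\log3$ and the following property. For each $k>0$, the solution of $y''=k^2\tilde a^2y$ with data $(1,-k\tilde m)$ at $0$ is nonnegative and nonincreasing.

For $h>0$, move the mass of $\nu|_{[0,2\varepsilon]}$ in each interval $[2jh,2(j+1)h)$ to the point $2jh$. This replaces $\tilde R$ by $G_0(\zeta)$, where $\zeta=e^{-2kh}$ and $G_0$ is a real polynomial. Writing $\|\cdot\|$ for the $\ell^1$ norm of the Taylor coefficients, we have $\|G_0\|\le\frac12$. Define
$$\sigma_j=G_j(0),\qquad \zeta\,G_{j+1}=\frac{G_j-\sigma_j}{1-\sigma_jG_j}.$$
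Then
$$\|G_{j+1}\|\le\frac{\|G_j\|-|\sigma_j|}{1-|\sigma_j|\,\|G_j\|},$$
which says that $\operatorname{artanh}\|G_{j+1}\|+\operatorname{artanh}|\sigma_j|\le\operatorname{artanh}\|G_j\|$. Hence $\|G_j\|\le\frac12$ for all $j$, and $2\sum_j\operatorname{artanh}|\sigma_j|\le\log3$.

Put $a_{-1}=\kappa$ and $a_j=a_{j-1}(1-\sigma_j)/(1+\sigma_j)$. Let $a^h$ take the values $a_0,a_1,\dots$ on consecutive intervals of lengths $h/a_0,h/a_1,\dots$. Then $\kappa/3\le a^h\le3\kappa$ and $\operatorname{Var}\log a^h\le\log3$.

Consider the solution for the speed $a^h$ with data $\big(1,-k\kappa\frac{1-G_0(\zeta)}{1+G_0(\zeta)}\big)$. Regard the speed as jumping from $\kappa$ to $a_0$ at time $0$. Before this jump, $p_->0$ and $p_+/p_-=G_0(\zeta)$.

By (8), the jump from $a_{j-1}$ to $a_j$ sends the ratio $X=p_+/p_-$ to $(X-\sigma_j)/(1-\sigma_jX)$. It multiplies $p_-$ by a positive multiple of $1-\sigma_jX$. The following interval multiplies the ratio by $\zeta^{-1}$. So on the $j$-th interval the ratio moves from $\zeta G_{j+1}(\zeta)$ to $G_{j+1}(\zeta)$. By induction, $p_->0$ and $|p_+|\le\frac12p_-$ at all times. Therefore $y>0>y'$.

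As $h\to0$, we have $G_0(e^{-2kh})\to\tilde R(k)$. By Helly's theorem, a subsequence of $a^h$ converges pointwise to some $\tilde a$. The corresponding solutions converge in $C^1_{\rm loc}$, so $\tilde a$ has the required property.

**Step 4: $a=\tilde a$ near $0$.** Let $0<t<\tau$ satisfy $L:=\Phi(t,0)\le\varepsilon$. We have $L>0$, since otherwise $kS(t,0)=kt\notin\mathcal B$. Choose $\tilde t$ with $\int_0^{\tilde t}\tilde a=L$. Write $M=M(t,0)$, and let $\tilde M$ be the matrix for $\tilde a$ on $[0,\tilde t]$. The entries of $Q=\tilde MM^{-1}$ lie in $\mathcal B$.

Put $Y=M(0,1)^{\mathsf T}$ and $\Psi=M(1,-m)^{\mathsf T}$. As $k\to+\infty$, both $Y_1$ and $Y_2$ are positive and $O(e^{kL})$. By (14), $Y_1Y_2\ge e^{2kL-o(k)}$. So each of them is at least $e^{kL-o(k)}$.

We also have $\Psi_1\ge0\ge\Psi_2$ and $\Psi_1Y_2-\Psi_2Y_1=1$. Hence $|\Psi|\le e^{-kL+o(k)}$. By Step 3, the same estimates hold for $\tilde Y=\tilde M(0,1)^{\mathsf T}$ and $\tilde\Psi=\tilde M(1,-\tilde m)^{\mathsf T}$.

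Since $M=(\Psi\ \ Y)\begin{pmatrix}1&0\\m&1\end{pmatrix}$, and similarly for $\tilde M$,
$$Q=\tilde\Psi\,(Y_2,\,-Y_1)+\tilde Y\,(-\Psi_2,\,\Psi_1)+(\tilde m-m)\,\tilde Y\,(Y_2,\,-Y_1).$$
By (15) and $L\le\varepsilon$, this gives $|Q|\le e^{o(k)}$ as $k\to+\infty$. Each entry of $Q$ is even or odd in $k$, so (F3) shows that $Q$ is constant. At $k=0$ it is the identity matrix. Thus $M=\tilde M$.

The off-diagonal entries of $M$ are $kt+O(k^3)$ and $k\int_0^tq+O(k^3)$. Comparing them with those of $\tilde M$ gives $t=\tilde t$ and $\int_0^tq=\int_0^t\tilde a^2$. This holds for all small $t>0$, so $q=\tilde a^2$ a.e. on a right neighbourhood of $0$. This proves (a).

### Proof of the monotonicity statements

By time reversal it suffices to treat $C$. Suppose $q$ is nondecreasing. Lemma 1 applied to $q+\varepsilon$, together with (F1), gives $\|C\|\le1$. Since $C=1$ at $k=0$, it is a probability measure.

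Conversely, positivity gives $|C(t,b)|\le1$ at $k=i\lambda$, for all $b<t$ and all real $\lambda$. Let $b<t$ be Lebesgue points of $q$ with $a(b)>0$. We show that $a(b)\le a(t)$.

Let $N_\lambda$ be the real matrix, of determinant $1$, that transports $(y,y'/\lambda)$ from $b$ to $t$ for the equation $y''+\lambda^2qy=0$. At a Lebesgue point $s$, we have $q(s+\cdot/\lambda)\to q(s)$ in $L^1_{\rm loc}$ as $\lambda\to\infty$. So for fixed $\sigma,\theta\ge0$ and $k=i\lambda$,
$$C(t+\sigma/\lambda,\ b-\theta/\lambda)=(d_\sigma+o(1))\,N_\lambda\,(e_\theta+o(1)),$$
where
$$d_\sigma=\Big(\cos(a(t)\sigma),\ \frac{\sin(a(t)\sigma)}{a(t)}\Big),\qquad e_\theta=\big(\cos(a(b)\theta),\,-a(b)\sin(a(b)\theta)\big)^{\mathsf T}.$$
If $a(t)=0$, read $d_\sigma=(1,\sigma)$.

Taking two independent $d_\sigma$ and two independent $e_\theta$ shows that $N_\lambda$ stays bounded. A limit point $N$ has determinant $1$ and satisfies $|d_\sigma Ne_\theta|\le1$ for all $\sigma,\theta\ge0$.

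If $a(t)=0$, letting $\sigma\to\infty$ forces the second row of $N$ to vanish, which is impossible. So $a(t)>0$, and the matrix $\operatorname{diag}(1,1/a(t))\,N\operatorname{diag}(1,a(b))$ has norm at most $1$. Its determinant is $a(b)/a(t)$, whence $a(b)\le a(t)$. ∎

## 6. Proof of Theorem C

Here $0<\gamma<\frac12$. Put $P=\phi(1)$, $B=\phi(b)$ and $\xi=P-B-r$. Then $b^{-\ell/4}=(B/P)^{-\gamma}$ and $db=(B/P)^{-2\gamma}dB$. We suppress $x$. By Corollary 1, $u_t(1)=\int_0^1U_t(1,b)\,db$, where

$$U_t(1,b)=(B/P)^{-\gamma}\,w(P-B;b)+\int_0^{P-B}E_t(1,r,b)\,w(r;b)\,dr . \tag{16}$$

At $t=1$ we have $Z=(2B+\xi)(P+B+r)\asymp B+\xi$, $Z_t=2(P+B)$, and
$$|z_t|=(1-z)\,|P^{-1}-Z_t/Z|\lesssim(1-z)/Z .$$
The function $F={}_2F_1(\gamma,\gamma;1;\cdot)$ has positive Taylor coefficients, and $F(1)<\infty$ because $2\gamma<1$. By convexity, $0\le(1-z)F'(z)\le F(1)$. Therefore

$$|E_t(1,r,b)|\le c\,(B+\xi)^{-\gamma-1}, \tag{17}$$

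with $c$ depending only on $\ell$.

*Sufficiency.* For $w\equiv1$, the expression (16) equals $1$. Subtracting the constant $w(P-B;b)$ from $w$ therefore gives
$$|U_t(1,b)|\le\|w\|_\omega\Big(1+c\int_0^P(B+\xi)^{-\gamma-1}\omega(\xi)\,d\xi\Big).$$
Integrate in $b$, and use $\int_0^\infty B^{-2\gamma}(B+\xi)^{-\gamma-1}dB=c_\gamma\,\xi^{-3\gamma}$, where $c_\gamma<\infty$.

*Necessity.* Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. Fix $\varepsilon\in(0,1)$ with $c\varepsilon\le P^\gamma/2$. Let $\eta(b)\in[0,1]$ be smooth, with compact support in $\{0<B<P/2\}$. Take $A=\partial_x^2$ and
$$f(x,b)=\eta(b)\,\omega(\varepsilon B)\,\chi\Big(\frac{|x|-(P-B)}{\varepsilon B}\Big),\qquad w=\tfrac12\big(f(x+r,b)+f(x-r,b)\big).$$
Then (W) holds and $w(0,r;b)=f(r,b)$. Since $\omega$ is nondecreasing and $\omega(\xi)/\xi$ is nonincreasing, at $x=0$ we have
$$\|w\|_\omega\le\omega(P)+\max(1,\|\chi'\|_\infty),$$
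independently of $\eta$.

By (16) and (17), $U_t(1,b)\ge\frac12P^\gamma\,\eta(b)\,\omega(\varepsilon B)\,B^{-\gamma}$. Let $\eta$ increase to the indicator function of $\{0<B<P/2\}$. The assumed estimate then forces $\int_0^{P/2}\omega(\varepsilon B)B^{-3\gamma}dB<\infty$.

The last two assertions of the theorem are the cases $\omega\equiv1$ and $\omega(\xi)=\xi^\theta$, because $3\gamma-1=\frac{\ell-4}{2\ell+4}$. ∎

## 7. The hypothesis at $t=0$ cannot be dropped

**Proposition.** *There is a speed $a:(0,1]\to\{1,2\}$, with finitely many jumps in each $[\delta,1]$, for which*
$$\int_0^1\!\int_0^\infty|K(1,r,b)|\,dr\,db=\infty .$$

*Proof.* Put $a=1$ on $[\frac12,1]$, and suppose $a$ has been defined on $[\delta,1]$. Let $y(b)=S(1,b)$ at $k=i\lambda$, so that $y''+\lambda^2a^2y=0$. By Lemma 1, the entries of $M(1,\delta)$ are bounded in $\lambda$. Since $\det M=1$, we get $\lambda^2y(\delta)^2+y'(\delta)^2\ge c_\delta^2>0$ for all $\lambda$.

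Extend $a$ to the left as follows. Put $a=1$ until the first zero of $y$, which occurs within distance $\pi/\lambda$. Then alternate $a=1$ for time $\pi/(2\lambda)$ with $a=2$ for time $\pi/(4\lambda)$. Use as many cycles as fit in $[\delta/2,\delta]$, and put $a=1$ on the remainder.

Each cycle ends at the next zero of $y$ and doubles $|y'|$. Over the $j$-th cycle, $\int|y|\ge2^{j-1}c_\delta\lambda^{-2}$. The number of cycles grows linearly in $\lambda$, so $\int_{\delta/2}^\delta|y|\ge1$ when $\lambda$ is large.

By (6), $|y(b)|\le\int_0^\infty|K(1,r,b)|\,dr$. Repeating the construction on every dyadic interval proves the claim. ∎

## References

1. K. Yagdjian, *Integral transform approach to generalized Tricomi equations*, J. Differential Equations 259 (2015); arXiv:1501.00069.
2. K. Yagdjian, *Integral transform approach to solving Klein–Gordon equation with variable coefficients*, arXiv:1406.1254.
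3. A. Palmieri, *Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case*, arXiv:1905.02408.
4. K. Yagdjian, A. Galstian, *Fundamental solutions for the Dirac equation in curved spacetime and generalized Euler–Poisson–Darboux equation*, arXiv:2103.01405.
5. N.-A. Lai, A. Palmieri, H. Takamura, *A blow-up result for the semilinear Euler–Poisson–Darboux–Tricomi equation with critical power nonlinearity*, arXiv:2405.16145.
6. H. F. Weinberger, *A maximum property of Cauchy's problem*, Ann. of Math. 64 (1956), 505–513.
7. R. Sousa, M. Guerra, S. Yakubovich, *The hyperbolic maximum principle approach to the construction of generalized convolutions*, arXiv:1901.10357.
8. M. Kac, *A stochastic model related to the telegrapher's equation*, Rocky Mountain J. Math. 4 (1974), 497–509.
9. S. Kaplan, *Differential equations in which the Poisson process plays a role*, Bull. Amer. Math. Soc. 70 (1964), 264–268.
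10. F. Colombini, E. De Giorgi, S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa 6 (1979), 511–559.
11. M. Ghisi, M. Gobbino, *Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers*, arXiv:2608.24286.
12. L. Demanet, G. Peyré, *Compressive wave computation*, arXiv:0809.0678.
13. C. N. Beli, L. I. Ignat, E. Zuazua, *Dispersion for 1-D Schrödinger and wave equations with BV coefficients*, arXiv:1210.7415.
14. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, Amer. Math. Soc., 2005.
15. C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001), 131–132.
16. H. Langer, *Transfer functions and local spectral uniqueness for Sturm–Liouville operators, canonical systems and strings*, arXiv:1604.00416.
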